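\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}

\begin{document}
\title[Controllability of wave maps from measurable sets]{Global controllability of the wave maps equation on a circle from measurable space-time sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coron, Krieger and Xiang showed that wave maps from $\Sph^1$ to $\Sph^k$, $k\geq2$, are globally exactly controllable in large time by a force acting on a fixed open set. We prove that they are globally exactly controllable in time $T$ from every measurable set $G\subset(0,T)\times\Sph^1$ from which the linear wave equation is controllable. This fails for some other compact targets. For an arbitrary complete target, we prove that controllability in homotopy classes is equivalent to the geometric control condition, provided that every characteristic of one family contains a density point of $G$. This settles the case of all measurable product sets.
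\end{abstract}
\maketitle

\section{Introduction}

We study where and when a force has to act in order to steer a wave map on the circle between arbitrary states. Let $N\subset\R^K$ be a smooth connected submanifold of positive dimension which is closed as a subset. Every complete connected Riemannian manifold has an isometric embedding of this kind \cite{Mu}. Let $\Pi_y$ be the orthogonal projection onto $T_yN$. The controlled wave maps equation for $\phi:\R\times\Sph^1\to N$, with $\Sph^1=\R/2\pi\Z$, is
\begin{equation}\label{wm}
\Pi_\phi\,\Box\phi=\Pi_\phi f,\qquad \Box=-\partial_{tt}+\partial_{xx}.
\end{equation}
For $N=\Sph^k$ it reads $\Box\phi=(|\phi_t|^2-|\phi_x|^2)\phi+f^{\phi^\perp}$, as in \cite{KX,CKX}. A \emph{state} is a pair in $H^1\times L^2(\Sph^1)$ with values in $TN$. Two states are \emph{homotopic} if their first components are.

\begin{defn}
Let $G\subset(0,T)\times\Sph^1$ be measurable. Wave maps into $N$ are \emph{globally controllable from $G$} if, for any two homotopic states, some $f\in L^2((0,T)\times\Sph^1;\R^K)$ vanishing outside $G$ steers the first state at time $0$ to the second at time $T$.
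\end{defn}

For $N=\R$ this is exact controllability of the linear wave equation in $H^1\times L^2$. For $N=\Sph^k$ with $k\geq2$, all states are homotopic.

The earlier results concern $G=(0,T)\times\omega$ with $\omega$ open. Krieger and Xiang \cite{KX} treated spheres below the energy $2\pi$. Coron, Krieger and Xiang removed the energy bound in \cite{CKX}, and reached compact orientable targets in \cite{CKX2}. Their control time depends on the energy, except for the target $\Sph^1$. Optimal time and rough controls are both listed as open directions in \cite{CKX2}.

Much more is known for the linear equation. The geometric control condition of Bardos, Lebeau and Rauch \cite{BLR} extends to moving open regions \cite{CCM,LLTT}. For a measurable set it takes the form
\begin{itemize}
\item[(GCC)] there is $c>0$ such that $|\{t:(t,x\pm t)\in G\}|\geq c$ for almost every $x$ and both signs.
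\end{itemize}
Niu, Wang and Xiang \cite{NWX} found that (GCC) does not suffice for measurable sets, and characterized observability by adding a symmetry condition. This leads to two questions.

{\bf (Q1)} Can large wave maps into a sphere be controlled from every set that controls linear waves?

{\bf (Q2)} For which sets is (GCC) the right condition for every target?

\smallskip
The first theorem answers (Q1), with no assumption on $G$ and no loss of time.

\begin{thm}[Sphere targets]\label{T1}
Let $T>0$ and let $G\subset(0,T)\times\Sph^1$ be measurable. The following are equivalent.
\begin{itemize}
\item[(i)] The linear wave equation is exactly controllable from $G$ in $H^1\times L^2$.
\item[(ii)] For every $k\geq1$, wave maps into $\Sph^k$ are globally controllable from $G$.
\end{itemize}
\end{thm}

For (Q2) we introduce the condition
\begin{itemize}
\item[(D)] for one choice of the sign, every characteristic $t\mapsto(t,x\pm t)$ contains a Lebesgue density point of $G$.
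\end{itemize}
Note that (GCC) already gives a density point on almost every characteristic.

\begin{thm}[General targets]\label{T2}
For any $N$ and any measurable $G$, global controllability from $G$ implies {\rm(GCC)}. If $G$ satisfies {\rm(D)}, the converse holds.
\end{thm}

\begin{cor}\label{C1}
Let $N$ be arbitrary.
\begin{itemize}
\item[(i)] Wave maps into $N$ are globally controllable from every open set $G$ that meets every characteristic.
\item[(ii)] If $E\subset(0,T)$ and $\omega\subset\Sph^1$ are measurable, they are globally controllable from $E\times\omega$ if and only if $\int_E\one_\omega(x\pm t)\,dt>0$ for every $x$ and both signs.
\end{itemize}
\end{cor}

For example, $\omega$ may be a Cantor set of positive measure. With $E=(0,T)$, controllability then holds exactly when $T$ exceeds the length of the longest arc that meets $\omega$ in a null set.

\begin{remark}
Condition {\rm(D)} cannot be dropped, even on one characteristic of each family. In the coordinates $u=t+x$, $v=t-x$, the square $G=(0,2\pi)^2$ satisfies {\rm(GCC)} with $T=2\pi$. Neither the past nor the future of the point $(2\pi,0)$ meets $G$. The value of $\phi$ there is thus determined by each of the two states, and distinct constants cannot be joined.
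\end{remark}

\begin{remark}
Theorem \ref{T1} does not extend to all compact targets. Let $T=4\pi$ and $G=(0,2\pi)\times\big((0,2\pi)\cup(4\pi,6\pi)\big)$ in the same coordinates. A periodic free wave $W=a(u)-b(v)+\kappa t$ is observed from $G$: comparing the two squares controls $\kappa$, and one square controls the rest. So {\rm(i)} holds. Now let $N$ be a flat Klein bottle and start from a closed geodesic that reverses orientation. The transverse coordinate of the lifted map solves the linear equation with antiperiodic conditions. The nonzero antiperiodic free wave $\operatorname{sign}\sin(u/2)-\operatorname{sign}\sin(v/2)$ vanishes on $G$. Pairing with it gives a conserved quantity, so controllability fails.
\end{remark}

Our controls are square integrable in space-time, whereas those of \cite{CKX,CKX2} are continuous in time with values in $L^2$. The proofs use compactness and give no effective bound on the cost. We do not decide whether (i) is necessary for a single sphere of dimension $k\geq2$.

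The use of a fixed point theorem with a frozen linear problem is classical; see Zuazua \cite{Zu}. Here we freeze only the parallel transport, and a form of Kato's inequality makes the cost of the frozen problem independent of the size of the solution. For spheres we also construct thin waves that act on the waves crossing them almost as a prescribed rotation. This uses the Lax pair of Pohlmeyer \cite{Po} and Zakharov--Mikhailov \cite{ZM}, the splitting idea behind Birkhoff factorization (see Terng--Uhlenbeck \cite{TU}), and the Lie bracket approximation of ensemble control due to Li and Khaneja \cite{LK}.

Section \ref{s2} collects preliminary facts. Section \ref{s3} reduces both theorems to one steering property. That property is proved for general targets in Section \ref{s4} and for spheres in Section \ref{s5}.

\section{Some preliminary results}\label{s2}

\subsection{Characteristic coordinates}
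Set $u=t+x$ and $v=t-x$. The cylinder $\R\times\Sph^1$ is the $(u,v)$-plane modulo $(2\pi,-2\pi)$. We call the characteristics $u=\mathrm{const}$ \emph{columns} and the characteristics $v=\mathrm{const}$ \emph{rows}. Each family is indexed by $\R/2\pi\Z$. Sections of a set $G$ are written $G_u$ and $G^v$. Up to a constant factor in $f$, equation \eqref{wm} becomes
\begin{equation}\label{null}
\Pi_\phi(\phi_{uv}-f)=0 .
\end{equation}
Its solutions are preserved by separate changes of the variables $u$ and $v$, if $f$ is multiplied by the Jacobian.

On a rectangle, let $X$ be the space of maps with $\phi,\phi_u,\phi_v,\phi_{uv}\in L^2$. It embeds compactly in $C^0$, and
\begin{equation}\label{nullnorm}
\big\|\sup_v|\phi_u|\big\|_{L^2_u}+\big\|\sup_u|\phi_v|\big\|_{L^2_v}\lesssim\|\phi\|_X .
\end{equation}
Solutions are always locally in $X$. Solutions on adjacent rectangles with the same trace on the common side glue to a solution.

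The \emph{transport} along an $H^1$ curve $c$ in $N$ is the solution of
\[
A'=(\Pi_c'\Pi_c-\Pi_c\Pi_c')A
\]
that starts at $\Id$. It is orthogonal, and $A^T\Pi_cA$ is constant. Let $A$ and $B$ be the transports along the images under $\phi$ of the columns and of the rows. Then \eqref{null} is equivalent to each of
\begin{equation}\label{tr}
\partial_v(A^T\phi_u)=A^T\Pi_\phi f,\qquad \partial_u(B^T\phi_v)=B^T\Pi_\phi f .
\end{equation}
In particular, $|\phi_u|$ is constant along a column, and $|\phi_v|$ along a row, wherever $f=0$. We shall also use the following consequence, and its analogue for rows:
\begin{equation}\label{proj}
\begin{gathered}
\text{if $\partial_v(A^TP)=A^Tf$ on a column, and $\Pi_\phi P=\phi_u$ at one point,}\\
\text{then $\Pi_\phi P=\phi_u$ on the whole column.}
\end{gathered}
\end{equation}

The next lemma is the characteristic form of the well-posedness theory used in \cite{KX,CKX}. We write $\pi_N$ for the nearest point projection onto $N$.

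\begin{lem}\label{goursat}
Let $N$-valued $H^1$ data be given on the left and bottom sides of a rectangle, matching at the corner, and let $f\in L^2$. Then \eqref{null} has a unique solution in $X$. On bounded sets of data and controls, the solution map is bounded, Lipschitz and weakly continuous. Under weak convergence, $\phi$, $A$ and $B$ converge uniformly.
\end{lem}

\begin{proof}
By \eqref{tr}, the left side of \eqref{nullnorm} is bounded a priori. So $\phi$ stays in a compact set, and the normal part of $\phi_{uv}$, which is $O(|\phi_u||\phi_v|)$, is bounded in $L^2$. Cut the rectangle into cells of size $\varepsilon$ and rescale each to unit size. The derivatives of the data and the control become $O(\varepsilon^{1/2})$ in $L^2$. By \eqref{nullnorm}, the equation
\[
\phi_{uv}=d^2\pi_N(\phi)(\phi_u,\phi_v)+d\pi_N(\phi)f
\]
is then solved by contraction, with Lipschitz dependence. The same estimate applied to $\phi-\pi_N(\phi)$ shows that $\phi$ takes values in $N$.

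Finally, \eqref{null} and the equation of the transport pass to the limit when the maps converge uniformly and their derivatives weakly. Compactness and uniqueness give the remaining assertions.
\end{proof}

The same argument on triangles solves the Cauchy problem globally and uniquely, with $(\phi,\phi_t)\in C(\R;H^1\times L^2)$.

\begin{lem}\label{fill}
Let $\mathcal H\subset C([0,1]^2;N)$ be compact. There is $\varepsilon_0>0$ with the following property. To each $H\in\mathcal H$ and each $\ell$-Lipschitz map $\gamma:\partial[0,1]^2\to N$ with $|\gamma-H|\leq\varepsilon_0$, one can associate an extension $\Psi:[0,1]^2\to N$ of $\gamma$ such that
\[
|\Psi_u|+|\Psi_v|+|\Psi_{uv}|\leq C(\mathcal H,\ell).
\]
The map $(H,\gamma)\mapsto\Psi$ is continuous for uniform convergence.
\end{lem}

\begin{proof}
Fix a linear smoothing operator $S$ with $|SH-H|\leq\varepsilon_0$ for all $H\in\mathcal H$. Put $e=\gamma-SH$ on the boundary, and
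\[
\bar e=(1-v)e(u,0)+ve(u,1)+(1-u)e(0,v)+ue(1,v)-e_0(u,v),
\]
where $e_0$ interpolates the four corner values of $e$ bilinearly. Then $\bar e$ extends $e$, $|\bar e|\leq6\varepsilon_0$, and $\bar e_u,\bar e_v,\bar e_{uv}$ are bounded. Take $\Psi=\pi_N(SH+\bar e)$.
\end{proof}

Such a $\Psi$ solves \eqref{null} with the bounded control $\Psi_{uv}$, which depends weakly continuously on $(H,\gamma)$.

\subsection{The control set}
A point $(u,v)\in G$ is \emph{regular} if it is a density point and the following holds, together with its analogue for rows. For every $\kappa>0$ there is $c>0$ such that the proportion of $u'\in(u,u+\delta)$ for which $G_{u'}$ meets both $(v-\kappa,v)$ and $(v,v+\kappa)$ in measure at least $c$ tends to $1$ as $\delta\to0$.

Almost every point of $G$ is regular. Indeed, for almost every $(u,v)\in G$, $v$ is a density point of $G_u$, and $u$ is a Lebesgue point of $u'\mapsto|G_{u'}\cap J|$ for all rational intervals $J$.

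Let $t^*$ be the essential supremum of $t$ on $G$. In both theorems we shall find $t_1<t^*$ such that $G'=G\cap\{t<t_1\}$ satisfies
\begin{equation}\label{P}
\inf_{s\in\R}\big(\|a-s\|_{L^2}^2+\|b-s\|_{L^2}^2\big)\leq C\int_{G'}|a(u)-b(v)|^2\,du\,dv
\end{equation}
for all $a,b\in L^2(\R/2\pi\Z)$. Testing with indicators of small sets shows that $G'$ then satisfies (GCC).

A \emph{cycle} is a finite set of points $z_i$ of the cylinder, with signs $\epsilon_i=\pm1$, such that $\sum\epsilon_it(z_i)\neq0$ and each characteristic contains either none of them or exactly two, with opposite signs.

\begin{lem}\label{cycle}
Assume {\rm(i)} of Theorem \ref{T1}. Then \eqref{P} holds for some $t_1<t^*$, and every subset of $G'$ of full measure contains a cycle.
\end{lem}

\begin{proof}
By duality, (i) means that
\begin{equation}\label{obs}
\|(W,W_t)(0)\|^2_{L^2\times H^{-1}}\leq C\int_G|W|^2
\end{equation}
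for all free waves $W=a(u)-b(v)+\kappa t$. The integral of $|W|^2$ over $\{t_1<t<t^*\}$ is $O(t^*-t_1)$ times the left side. So \eqref{obs} holds for $G'$ when $t_1$ is close to $t^*$. The case $\kappa=0$ gives \eqref{P}.

Suppose that a subset $G_1\subset G'$ of full measure contains no cycle. We may take it $\sigma$-compact. Consider the bipartite graph whose vertices are the columns and the rows, and whose edges are the points of $G_1$. The alternating sum of $t$ vanishes along every simple closed path, hence along every closed path. Fix a column meeting $G_1$ in positive measure. On its connected component, there are unique functions $a,b$ such that $a$ vanishes at that column and $a(u)-b(v)=t(z)$ for each edge $z=(u,v)$. The component and the graphs of $a,b$ are $\sigma$-compact, hence measurable.

Inequality \eqref{P}, applied to the indicators of the component, shows that it contains almost all columns and rows. Applied to truncations of $a$ and $b$, it shows that they have bounded variance, so $a,b\in L^2$. Thus the nonzero wave $a(u)-b(v)-t$ vanishes almost everywhere on $G'$, a contradiction.
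\end{proof}

In the next lemma we cut the cylinder along the column $u=0$, and regard $G$ as a bounded subset of $(0,2\pi)\times\R$. Each row then splits into segments indexed by $v\in\R$.

\begin{lem}\label{cut}
Assume {\rm(GCC)}, and that every column contains a density point of $G$. There are $t_1<t^*$ and a bounded measurable set $V\subset\R$ such that \eqref{P} holds, the set $I=\{v:v\in V,\ v+2\pi\in V\}$ has positive measure, and $G''=G'\cap\{v\in V\}$ satisfies
\begin{equation}\label{Pcut}
\inf_{s\in\R}\big(\|a-s\|_{L^2(0,2\pi)}^2+\|b-s\|_{L^2(V)}^2\big)\leq C\int_{G''}|a(u)-b(v)|^2
\end{equation}
for all $a\in L^2(0,2\pi)$ and $b\in L^2(V)$.
\end{lem}

\begin{proof}
Let $\mathcal D_G(a)=\iint|G_u\cap G_{u'}|\,|a(u)-a(u')|^2\,du\,du'$. This is the form of the multiplication by $2\int_{G_u}|G^v|\,dv$, minus a compact operator. The measure of $\{v:0<|G^v|<\eta\}$ tends to $0$ with $\eta$, so by (GCC) the multiplier is bounded below.

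We claim that $\mathcal D_G$ vanishes only on constants. Otherwise a level set gives $U\subset(0,2\pi)$, with $0<|U|<2\pi$, such that almost every $G^v$ is essentially contained in $U$ or in its complement. By continuity, $U$ fills exactly half of some compact interval in $(0,2\pi)$. Each such interval contains one of half the length with the same property. We obtain nested intervals shrinking to a point $u_0$. The set $G$ fills at most half of any square lying over one of them. Hence the column $u_0$ contains no density point, which proves the claim. It follows that $\mathcal D_G(a)\geq c\inf_s\|a-s\|^2$.

Take $V=\{v:|(G')^v|\geq\eta\}$, first with $t_1$ close to $t^*$ and then with $\eta$ small. Passing from $G$ to $G''$ removes a uniformly small measure from almost every column, so the lower bound persists for $\mathcal D_{G''}$. Since $\mathcal D_{G''}(a)\leq8\pi\int_{G''}|a-b|^2$, we get the bound on $a-s$ in \eqref{Pcut}. The bound on $b-s$ follows from the definition of $V$. Inequality \eqref{P} follows in the same way from (GCC) for the rows.

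Finally, we may take $t_1$ later than a density point on the column $u=0$. Near this point, a set of rows of positive measure meets $G'$ in positive measure on both sides of the cut. So $|I|>0$ for small $\eta$.
\end{proof}

\section{A three-step strategy for global controllability}\label{s3}

The construction has three steps.
\begin{itemize}
\item A linear problem with frozen transports prescribes the derivative of the final curve, up to an error confined to a thin strip of rows.
\item One point of the final curve is put in the right place, along the right homotopy class of paths. This is the step that differs between the two theorems.
\item The error is then a contractible loop. It is removed exactly in a small square around one of the latest points of $G$.
\end{itemize}
The steps influence one another, so they are combined in a single fixed point problem. We assume \eqref{P} throughout this section.

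\subsection{The domain and the frozen problem}
Fix two homotopic states. Let $\phi^-$ and $\phi^+$ be the solutions without control that take them at $t=0$ and at $t=T$ respectively. Let $\tau$ be the column $u=0$. Choose a regular point $z_+=(u_+,v_+)$ with $0<u_+<2\pi$ and $t(z_+)>t_1$. Choose $z_-=(0,v_-)$ with $v_-<-2\pi$ and $v_--v_+\notin2\pi\Z$.

Let $\Lambda_\pm$ be the closed curve formed by the two characteristic segments of coordinate length $2\pi$ that issue from $z_\pm$ towards the future. The region between $\Lambda_-$ and $\Lambda_+$ contains $G'$. Cut along $\tau$, it is
\[
D=\big([0,u_+]\times[v_-,v_++2\pi]\big)\cup\big([u_+,2\pi]\times[v_-,v_+]\big),
\]
where $(2\pi,v)$ is to be identified with $(0,v+2\pi)$. We parametrize $\tau\cap D$, still written $\tau$, by $v\in[v_-,v_+]$. Its endpoint on $\Lambda_+$ is called $z_*$. Transports start from $\Lambda_-$ and are continued across $\tau$ by continuity.

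For small $\delta>0$ let $\Sigma=z_++[0,\delta]^2$. Let $L\subset\Lambda_+$ consist of the left side of $\Sigma$, run downwards for $s\in[0,1]$, followed by its bottom side for $s\in[1,2]$. Constants are independent of $\delta$, and $o(1)$ refers to $\delta\to0$, uniformly in the other parameters.

The columns $0,u_+,u_++\delta$ and the rows $v_-,v_+,v_++\delta$ form a grid. Lemma \ref{goursat} applies on $D$ cell by cell, from bottom to top and from left to right. The \emph{normalized coordinates} map each cell affinely onto a unit square. We write $\|\cdot\|_\delta$ for $L^2$ norms in these coordinates. Thus a cell with sides $l,l'$ contributes $ll'\int|f|^2$ to $\|f\|_\delta^2$. For a function $\alpha$ on the set of characteristics, an interval of length $l$ contributes $l\int|\alpha|^2$. The $L^1$ norms are unchanged by normalization.

Given measurable $A,B:D\to O(K)$, let $\mathcal Lf$ be the function on the set of characteristics which equals $\int A^Tf\,dv$ on a column and $\int B^Tf\,du$ on a row, the integrals being taken in $D$.

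\begin{lem}\label{lin}
There is $C_0$ with the following property. Let $\mathcal E$ be a measurable set of characteristics that avoid the interior of $\Sigma$. If $\delta$ and the measure of $\mathcal E$ are small enough, there is a linear map $\alpha\mapsto(f,\beta)$, norm continuous in $(A,B)\in L^\infty$, such that
\[
\mathcal Lf=\alpha+\beta\ \text{ outside }\mathcal E,\qquad \|f\|_\delta+\delta\|\beta\|_{L^\infty}\leq C_0\|\alpha\|_\delta .
\]
Here $f$ vanishes outside $G\cap D$ and on the characteristics in $\mathcal E$, and $\beta$ is supported on the rows through $\Sigma$.
\end{lem}

\begin{proof}
Let $\mathcal E'$ consist of $\mathcal E$ and of the characteristics through $\Sigma$. Since $z_+$ is regular, there is a set $F\subset(0,u_+)$ of columns outside $\mathcal E$ with
\[
|F|\geq c,\qquad |G_u\cap(v_+,v_++\delta)|\geq c\delta\quad\text{for }u\in F.
\]

\noindent{\bf Step 1.} On a column $u$ through $\Sigma$, put $f_1=A\alpha(u)\one_{E_u}/|E_u|$, where $E_u$ is $G'_u$ with the rows in $\mathcal E'$ removed. By (GCC), $|E_u|\geq c$. Do the same on the rows through $\Sigma$. Then $\mathcal Lf_1=\alpha$ on these characteristics and $\|f_1\|_\delta\lesssim\|\alpha\|_\delta$. On the others, $|\mathcal Lf_1|\lesssim\|\alpha\|_\delta$ pointwise.

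\noindent{\bf Step 2.} Let $G^\circ$ be $G'$ with the characteristics in $\mathcal E'$ removed. Consider $\mathcal L$ on $L^2(G^\circ)$, with values in functions on the characteristics outside $\mathcal E'\cup F$. Its adjoint is $\mathcal L^*(a,b)=Aa(u)+Bb(v)$. As $A$ and $B$ are orthogonal,
\[
\int_{G^\circ}|Aa+Bb|^2\geq\int_{G^\circ}\big||a|-|b|\big|^2\geq\big(c-C|\mathcal E'|\big)\big(\|a\|_{L^2}^2+\|b\|_{L^2}^2\big).
\]
For the last inequality, extend $a,b$ by zero and apply \eqref{P} to $|a|,|b|$. The constant $s$ can be dropped because $a=0$ on $F$, and the integral over $G'\setminus G^\circ$ accounts for the term $C|\mathcal E'|$. Hence $\mathcal L^*(\mathcal L\mathcal L^*)^{-1}$ is a right inverse, bounded uniformly and continuous in $(A,B)$. Apply it to $\alpha-\mathcal Lf_1$ to get $f_2$.

\noindent{\bf Step 3.} There remains an error $e=\alpha-\mathcal L(f_1+f_2)$ on $F$, with $\|e\|_{L^2}\lesssim\|\alpha\|_\delta$. For $u\in F$ put $f_3=Ae(u)\one_{E_u}/|E_u|$, now with $E_u=G_u\cap(v_+,v_++\delta)$. Then $\|f_3\|_\delta\lesssim\|e\|_{L^2}$. On the rows, $\beta=\mathcal Lf_3$ has the required support and satisfies $\delta|\beta|\lesssim\|e\|_{L^1}$. Take $f=f_1+f_2+f_3$.
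\end{proof}

Let $\mathcal B_\eta$ be the closed ball of radius $\eta$ in $L^2(0,2;\R^K)$. For $\rho\in\mathcal B_1$, define a function $\Xi_\rho$ on $\Lambda_+$ as follows. Outside $L$ it is $\phi^+_u$ on the horizontal part and $\phi^+_v$ on the vertical part. On $L$ it is $-\rho/\delta$ on the left side of $\Sigma$ and $\rho/\delta$ on the bottom side. Set
\[
\alpha_\rho=\begin{cases}(A^T\Xi_\rho)|_{\Lambda_+}-\phi^-_u|_{\Lambda_-}&\text{on columns},\\ (B^T\Xi_\rho)|_{\Lambda_+}-\phi^-_v|_{\Lambda_-}&\text{on rows}.\end{cases}
\]
Then $\|\alpha_\rho\|_\delta\leq C_1$, with $C_1$ independent of $A,B,\rho$.

Suppose that $\phi$ is a solution with data $\phi^-$ on $\Lambda_-$, control $f$ and transports $A,B$, and that $\mathcal Lf=\alpha_\rho+\beta$ with $\beta$ supported on the rows through $\Sigma$. By \eqref{proj}, the trace $\gamma$ of $\phi$ on $\Lambda_+$ satisfies
\begin{equation}\label{trace}
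\gamma'=\Pi_\gamma(\phi^+)'\ \text{ on }\Lambda_+\setminus L,\qquad \gamma'=\Pi_\gamma(\rho+q)\ \text{ on }L,
\end{equation}
where $q=-\delta B\beta$ on $(0,1)$ and $q=0$ on $(1,2)$. If in addition $\phi(z_*)=\phi^+(z_*)$, uniqueness for the first equation gives $\phi=\phi^+$ on $\Lambda_+\setminus L$.

\subsection{The steering property}
Bounded sets of Hilbert spaces carry the weak topology from now on.

\begin{defn}
Property {\rm(S)} holds if there are $M>0$ and a compact set $\mathcal H\subset C([0,1]^2;N)$ such that the following is true for all small $\delta$. There are a nonempty closed bounded convex subset $\mathcal K$ of a separable Hilbert space and a continuous map $\Theta:\mathcal K\times\mathcal B_1\to\mathcal K$. To each point of
\[
Z=\{(\theta,\rho):\Theta(\theta,\rho)=\theta\}
\]
there correspond a solution $\phi$ between $\Lambda_-$ and $\Lambda_+$, a function $q\in L^2(0,2;\R^K)$ and a map $H\in\mathcal H$. The maps $q$ and $H$ are continuous on $Z$, and:
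\begin{itemize}
\item[(S1)] the control of $\phi$ vanishes outside $G$, $\phi=\phi^-$ on $\Lambda_-$, and $\phi=\phi^+$ on $\Lambda_+\setminus L$;
\item[(S2)] $\gamma=\phi|_L$ solves $\gamma'=\Pi_\gamma(\rho+q)$, with $|q|\leq M$ on $(0,1)$ and $q=0$ on $(1,2)$;
\item[(S3)] identifying $\Sigma$ with $[0,1]^2$, $H$ equals $\phi$ on $L$ and $\phi^+$ on the two other sides.
\end{itemize}
\end{defn}

\begin{prop}\label{heal}
If {\rm(S)} holds, a control vanishing outside $G$ joins the two states.
\end{prop}

\begin{prop}\label{Sgen}
Under the assumptions of Lemma \ref{cut}, {\rm(S)} holds for every $N$.
\end{prop}

\begin{prop}\label{Ssph}
Under {\rm(i)} of Theorem \ref{T1}, {\rm(S)} holds for $N=\Sph^k$, $k\geq2$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2} and of Corollary \ref{C1}]
For $k\geq2$, the implication (i)$\Rightarrow$(ii) follows from Propositions \ref{heal} and \ref{Ssph}. For $k=1$, write a map of degree $n$ as $e^{i(nx+\vartheta)}$. The equation becomes the linear equation for $\vartheta$, so (i) gives controllability. Conversely, (ii) for $k=1$ shows that the linear reachable space contains every state modulo $(2\pi\Z,0)$. It then contains an odd multiple of $(\pi,0)$, hence all states.

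The sufficiency in Theorem \ref{T2} follows from Propositions \ref{heal} and \ref{Sgen}, after changing $x$ into $-x$ if needed. For the necessity, start from a constant state. By \eqref{tr}, at time $T$ we have $|\phi_u|^2\leq|G_u|\int|f|^2\,dv$. If the essential infimum of $|G_u|$ is zero, there is $g\in L^2$ with $g^2/|G_u|\notin L^1$. A constant map with a velocity of size $|g|$ is then unreachable. The same holds for rows.

In the corollary, the time spent in $G$ by a characteristic is a lower semicontinuous function of $x$ in case (i), and a continuous one in case (ii). So (GCC) is equivalent to its positivity everywhere. This positivity also gives (D), since a pair of density points of $E$ and $\omega$ is a density point of $E\times\omega$.
\end{proof}

\subsection{Proof of Proposition \ref{heal}: removing the loop}
We use normalized coordinates on $\Sigma$ and put $y_0=\phi^+(z_+)$. On the sides of $\Sigma$, $\phi^+-y_0$ is $o(1)$ in $H^1$. We fix $\eta>0$ small in terms of $M$ and $\mathcal H$, and then take $\delta$ small. Let $(\theta,\rho)\in Z$ with $\rho\in\mathcal B_\eta$.

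\smallskip\noindent{\bf Step 1. An ideal control on $\Sigma$.}
Solve $\gamma_0'=\Pi_{\gamma_0}q$ on $[0,1]$ with $\gamma_0(0)=y_0$. By (S1), (S2) and Gronwall's lemma, $|\gamma_0-\gamma|\leq C\eta+o(1)$ on $[0,1]$, and $|\gamma-y_0|\leq\eta+o(1)$ on $[1,2]$. By the inverse function theorem, there is a unique small $\xi\in T_{y_0}N$ such that the continuation $\gamma_0'=\Pi_{\gamma_0}\xi$ on $[1,2]$ ends at $y_0$.

Extend $\gamma_0$ by $y_0$ on the other two sides of $\Sigma$. This curve is uniformly Lipschitz and, by (S3), lies within $C\eta+o(1)$ of $H$. Lemma \ref{fill} gives an extension $\Psi$ with $\Psi_{uv}$ uniformly bounded.

\smallskip\noindent{\bf Step 2. The true control on $\Sigma$.}
Let $\tilde\Psi$ solve \eqref{null} backwards in $\Sigma$, with data $\phi^+$ on the top and right sides and with control $\one_G\Psi_{uv}$. Since $z_+$ is a density point, Lemma \ref{goursat} gives $\|\tilde\Psi-\Psi\|_X=o(1)$. Hence $\tilde\gamma=\tilde\Psi|_L$ satisfies
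\[
e:=\tilde\gamma'-\Pi_{\tilde\gamma}\big(q+\xi\one_{[1,2]}\big)=o(1)\quad\text{in }L^2.
\]
Let $\tilde\rho$ be the projection of $e$ onto the orthogonal complement of the space $\{\xi\one_{[1,2]}:\xi\in T_{y_0}N\}$. Then $\tilde\rho\in\mathcal B_\eta$, and it depends continuously on $(\theta,\rho)$.

\smallskip\noindent{\bf Step 3. The fixed point.}
By Dugundji's theorem \cite{Du}, a continuous map from a closed subset of a metric space into a convex subset of a locally convex space has a continuous extension with values in the same convex set. Extend $\tilde\rho$ in this way to a map $\mathcal K\times\mathcal B_\eta\to\mathcal B_\eta$. By the Schauder--Tychonoff theorem, $(\Theta,\tilde\rho)$ has a fixed point, which necessarily lies in $Z$. At this point there is $\xi'\in T_{y_0}N$ with
\[
\gamma'=\Pi_\gamma(q+\rho),\qquad \tilde\gamma'=\Pi_{\tilde\gamma}\big(q+\rho+\xi'\one_{[1,2]}\big).
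\]
Both curves equal $\phi^+$ at the ends of $L$. So they agree on $[0,1]$, and $|\gamma-\tilde\gamma|\leq C|\xi'|$ on $[1,2]$. Integrating the difference over $[1,2]$ gives
\[
-\xi'=\int_1^2(\Pi_{\tilde\gamma}-\Pi_\gamma)\rho\,ds+\int_1^2(\Pi_{\tilde\gamma}-\Pi_{y_0})\xi'\,ds .
\]
Thus $|\xi'|\leq(C\eta+o(1))|\xi'|$. It follows that $\xi'=0$ and $\gamma=\tilde\gamma$.

We can now glue $\phi^-$ before $\Lambda_-$, $\phi$ on $D$, $\tilde\Psi$ on $\Sigma$, and $\phi^+$ on the rest of the cylinder. This is a solution whose control vanishes outside $G$. By uniqueness, it equals $\phi^-$ for $t\leq0$ and $\phi^+$ for $t\geq T$. \qed

\section{General targets: proof of Proposition \ref{Sgen}}\label{s4}

Since the states are homotopic, there is a continuous map $\phi^*$ from the annulus between $\Lambda_-$ and $\Lambda_+$ to $N$ which equals $\phi^\pm$ on $\Lambda_\pm$. With $I$ as in Lemma \ref{cut}, put $\chi(v)=|I\cap(v_-,v)|/|I|$. After a homotopy, we may assume that $\phi^*|_\tau=\sigma\circ\chi$ for a smooth path $\sigma:[0,1]\to N$.

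\smallskip\noindent{\bf Step 1. A curve with prescribed ends.}
For $h\in L^2(\tau;\R^K)$, let $\Phi^h_v$ be the flow on $N$ of $y'=\Pi_yh(v)$, starting at $v_-$. Define
\[
y(s)=(\Phi^{sh}_{v_+})^{-1}(\sigma(s)),\qquad c[h](v)=\Phi^h_v\big(y(\chi(v))\big).
\]
The curve $c=c[h]$ joins $\sigma(0)$ to $\sigma(1)$, and $c[0]=\sigma\circ\chi$. It solves
\begin{equation}\label{ceq}
c'=\Pi_c(h+w),\qquad w=\chi'\,d\Phi^h_v\big(y'(\chi)\big).
\end{equation}
The function $w$ is supported in $I$, and it is bounded in $L^\infty$ in terms of $\|h\|_{L^1}$. If $h$ converges weakly, then $c$ converges uniformly and $w=c'-\Pi_ch$ converges weakly.

\smallskip\noindent{\bf Step 2. The map $\Theta$.}
Let $\mathcal K$ be the set of $\theta=(h,f)$ such that $\|h\|_\delta\leq M_1$, $\|f\|_\delta\leq M_2$, and $f$ vanishes outside $G\cap D$. Let $\phi$ be the solution on the cut domain $D$ with control $f$, with data $\phi^-$ on $\Lambda_-$, and with data $c[h]$ on the left copy of $\tau$. Its two traces on $\tau$ may differ. Let $A,B$ be its transports.

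Apply Lemma \ref{lin} to $\alpha_\rho$, with $\mathcal E$ empty, and call the result $(f',\beta')$. Let $\tilde h$ be the value on $\tau$ of
\[
Q'=B\Big(\phi^-_v|_{\Lambda_-}+\int B^Tf'\,du\Big),
\]
where the integral runs along the row from $\Lambda_-$. We have $\|f'\|_\delta\leq C_0C_1$ and $|B|=1$. So $\|\tilde h\|_\delta$ has a bound independent of $M_1$ and $M_2$, and we take this bound as $M_1$.

Next we generate $w$ without affecting $\tilde h$. We look for $f''$ with $\mathcal Lf''=0$ on the columns, and
\begin{equation}\label{seg}
\int_{D^v}B^Tf''\,du=(B^Tw)(v)-(B^Tw)(v-2\pi)
\end{equation}
on each segment $D^v$. Here $B^Tw$ is evaluated on $\tau$ and extended by zero, so the right side is supported in $V$. Repeat Steps 2 and 3 of the proof of Lemma \ref{lin}, with the segments $v\in V$ in place of the rows, $G''$ in place of $G^\circ$, and \eqref{Pcut} in place of \eqref{P}. We obtain $f''$, supported in $G\cap D$, which solves this problem up to an error $\beta''$ on the segments $v\in(v_+,v_++\delta)$. Moreover,
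\[
\|f''\|_\delta+\delta\|\beta''\|_{L^\infty}\leq C\|w\|_{L^2}\leq C(M_1).
\]
The segments carrying the error end on $L$, and not on $\tau$.

Choose $M_2=C_0C_1+C(M_1)$ and set $\Theta(\theta,\rho)=(\tilde h,f'+f'')$. This map sends $\mathcal K\times\mathcal B_1$ into $\mathcal K$. It is continuous by Lemmas \ref{goursat} and \ref{lin}.

\smallskip\noindent{\bf Step 3. The fixed points.}
Let $(\theta,\rho)\in Z$, and define $Q$ like $Q'$, with $f=f'+f''$ in place of $f'$. By \eqref{seg}, $Q=h+w$ on $\tau$. By \eqref{ceq}, $\Pi_\phi Q=\phi_v$ at the beginning of every segment, hence everywhere by \eqref{proj}.

The two traces of $\phi$ on $\tau$ therefore solve the same equation \eqref{ceq} from the same point, and they coincide. Thus $\phi$ is a solution on the annulus, and $\phi(z_*)=\sigma(1)=\phi^+(z_*)$. As $\mathcal Lf=\alpha_\rho+\beta'+\beta''$, formula \eqref{trace} gives (S1) and (S2).

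For (S3), regard $\phi$ and $\phi^*$ as maps on two copies of the disc $D$. They agree on the boundary, except on $L$ and on the two copies of $\tau$. On each copy of $\tau$ they are joined by the homotopy $c[sh]$, $0\leq s\leq1$, which has fixed ends. Together with $\phi^+|_\Sigma$, these maps define a continuous map on a finite two-dimensional complex. In normalized coordinates the complex does not depend on $\delta$. The loop made of the first copy of $L$ and of the top and right sides of $\Sigma$ is contractible in it. Composing with one fixed contraction gives $H$.

All the maps involved depend continuously on $\theta$. In normalized coordinates they are bounded and equicontinuous, uniformly in $\theta$ and $\delta$. So $H$ stays in a fixed compact set. \qed

\section{Sphere targets: proof of Proposition \ref{Ssph}}\label{s5}

Without (D), a wave that displaces the final curve may have to cross $\tau$ many times, and the bound on $\tilde h$ in Section \ref{s4} is lost. We shall instead use waves whose effect on the rest of the solution is almost a rotation. In this section $N=\Sph^k$ with $k\geq2$.

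\subsection{Arcs that act as rotations}
For an $H^1$ arc $a:[0,1]\to\Sph^k$ let $\Omega_a=a'a^T-a\,a'^T$. For $\lambda\in\mathbb C$, let $\mathcal M_a(\lambda)$ be the value at $1$ of the solution of
\[
\mathcal M'=(1-\lambda)\Omega_a\mathcal M,\qquad \mathcal M(0)=\Id.
\]
It is entire in $\lambda$, and $\mathcal M_a(1)=\Id$. The matrix $\mathcal M_a(0)$ is the transport along $a$, and it maps $a(0)$ to $a(1)$. For $R\in SO(k+1)$, put
\[
d(a,R)=\|\mathcal M_a-R\|_{L^2(\{|\lambda|=1/2\})},
\]
using the Frobenius norm on matrices. By the mean value property,
\begin{equation}\label{mean}
|\mathcal M_a(0)-R|+|a(1)-Ra(0)|\lesssim d(a,R).
\end{equation}

\begin{lem}\label{cross}
Consider a solution without control on $[0,1]^2$, with bottom side $a$, top side $\tilde a$, left side $b$ and right side $\tilde b$. If $\|b'\|_{L^2}\leq\ell$, then
\[
d(\tilde a,R)+\|\tilde b-Rb\|_{H^1}\leq C(\ell)\,d(a,R).
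\]
\end{lem}

The constant does not depend on the length of $a$. The same statement holds with $u$ and $v$ exchanged.

\begin{proof}
Let $U=\phi_u\phi^T-\phi\phi_u^T$ and $W=\phi_v\phi^T-\phi\phi_v^T$. As $\phi_{uv}$ is parallel to $\phi$,
\[
U_v=-W_u=-[U,W]=\phi_u\phi_v^T-\phi_v\phi_u^T.
\]
This is the compatibility condition for the system $\partial_u\mathcal M=(1-\lambda)U\mathcal M$, $\partial_v\mathcal M=(1-\lambda^{-1})W\mathcal M$. Hence, for smooth data and then by approximation,
\[
\mathcal M_{\tilde a}(\lambda)=\mathcal M_{\tilde b}(\lambda^{-1})\,\mathcal M_a(\lambda)\,\mathcal M_b(\lambda^{-1})^{-1}.
\]
The arcs $b$ and $\tilde b$ have the same length, so the outer factors are bounded by $C(\ell)$ for $|\lambda|=1/2$. Therefore $\mathcal M_{\tilde a}=\mathcal R+e$ on this circle, where
\[
\mathcal R(\lambda)=\mathcal M_{\tilde b}(\lambda^{-1})\,R\,\mathcal M_b(\lambda^{-1})^{-1},\qquad\|e\|_{L^2}\leq C(\ell)\,d(a,R).
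\]
The function $\mathcal R$ is holomorphic outside the origin, including at infinity, while $\mathcal M_{\tilde a}$ is entire. Comparing negative Fourier modes gives $\|\mathcal R-\mathcal R(\infty)\|_{L^2}\leq\|e\|_{L^2}$. Since $\mathcal R(1)=R$, Cauchy's formula gives $|R-\mathcal R(\infty)|\lesssim\|e\|_{L^2}$. This proves the bound on $d(\tilde a,R)$.

Apply this bound on each rectangle $[0,1]\times[0,v]$. By \eqref{mean}, the transport along the row at height $v$ is within $C(\ell)d(a,R)$ of $R$. It maps $b(v)$ to $\tilde b(v)$ and, by \eqref{tr}, $b'(v)$ to $\tilde b'(v)$. The bound on $\tilde b-Rb$ follows.
\end{proof}

\begin{lem}\label{arcs}
Let $y\in\Sph^k$ and $Y\in\mathfrak{so}(k+1)$ depend continuously on a parameter in a compact contractible metric space. For every $\varepsilon>0$ there is a continuous family of arcs $a$ with $a(0)=y$ and $d(a,e^Y)\leq\varepsilon$. Their Lipschitz constants are bounded in terms of $\varepsilon$ and $\sup|Y|$ only.
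\end{lem}

\begin{proof}
The map $y$ lifts continuously to $SO(k+1)$. After conjugating by the lift, we may assume that $y$ is constant. Write $\mathfrak{so}(k+1)=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ annihilates $y$ and $\mathfrak p=\{\xi y^T-y\xi^T:\xi\perp y\}$.

Given a bounded $p:[0,1]\to\mathfrak p$, solve $E_\lambda'=\lambda E_\lambda p$ with $E_\lambda(0)=\Id$. The arc $a=E_1y$ has speed $|py|$ and $\Omega_a=E_1pE_1^{-1}$. Differentiating $E_1E_\lambda^{-1}$ shows that
\[
\mathcal M_a(\lambda)=E_1(1)\,E_\lambda(1)^{-1}.
\]
With piecewise constant $p$, we can realize any product $E_\lambda(1)=e^{\lambda p_1}\cdots e^{\lambda p_n}$ with $p_i\in\mathfrak p$.

Since $k\geq2$, we have $[\mathfrak p,\mathfrak p]=\mathfrak k$ and $[\mathfrak k,\mathfrak p]=\mathfrak p$. The real Lie algebra of polynomials generated by $\lambda\mathfrak p$ thus contains $\lambda^{2j}\mathfrak k$ and $\lambda^{2j+1}\mathfrak p$ for all $j\geq1$. We use the product formulas
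\[
e^{S+S'}=\lim_n\big(e^{S/n}e^{S'/n}\big)^n,\qquad e^{[S,S']}=\lim_n\big(e^{S/n}e^{S'/n}e^{-S/n}e^{-S'/n}\big)^{n^2},
\]
which converge uniformly on bounded sets. Applied finitely many times, they approximate
\[
\exp\big(\lambda^{2j}Y_{\mathfrak k}+\lambda^{2j+1}Y_{\mathfrak p}\big)
\]
by products of the above form. The approximation is uniform for $|\lambda|\leq1$ and bounded $Y$, and the $p_i$ are continuous in $Y$. This exponential equals $e^Y$ at $\lambda=1$, and tends to $\Id$ on $|\lambda|=1/2$ as $j\to\infty$. Choose $j$ large, and then a sufficiently accurate product.
\end{proof}

\subsection{Rotating a solution along a cycle}
Take a cycle of regular points $z_i=(u_i,v_i)\in G'$ whose characteristics avoid $z_\pm$. Add the columns $u_i,u_i+\delta$ and the rows $v_i,v_i+\delta$ to the grid. The grid may contain further lines of the same kind. In this subsection we use the normalized coordinates of the refined grid, in which $D$ does not depend on $\delta$.

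The cells $z_i+[0,\delta]^2$ are the \emph{corners}. Each thin strip of the cycle contains exactly two corners. Its \emph{exit edge} is the edge through which it leaves the second one. The \emph{protected zone} is the union of the parts of these strips between $\Lambda_-$ and their exit edges.

Let $\nu$ be the scalar function on the annulus which vanishes on $\Lambda_-$ and satisfies $\nu_{uv}=\epsilon_i$ on the $i$-th corner and $\nu_{uv}=0$ elsewhere. Its increment along an edge is $0$ or $\pm1$. We call the edge \emph{ordinary} in the first case, and a \emph{wall} in the second. The walls are the edges that cross a strip between its two corners. The function $\nu$ is constant on each unprotected cell and on each ordinary edge. On $\Lambda_+$ it equals an integer $m$. Integrating its equation in $x$ and then twice in $t$, in the original coordinates, gives
\[
m=-\frac1\pi\sum\epsilon_it(z_i)\neq0.
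\]

\begin{lem}\label{rot}
Let a solution $\phi\in X(D)$ on the annulus, its control $f\in L^2(D)$, and a matrix $Y\in\mathfrak{so}(k+1)$ depend continuously on a parameter in a compact contractible metric space. Assume that $f$ vanishes in the protected zone, and that $\phi$ is constant on the edges of $\Lambda_-$ that cross the strips of the cycle.

For every $\varepsilon>0$ there is a continuous family of solutions $\psi$, equal to $\phi$ on $\Lambda_-$, with control $e^{\nu Y}f+g$. The function $g$ is supported in the corners, continuous in the parameter, and uniformly bounded in $L^\infty$. On every ordinary edge,
\[
\|\psi-e^{\nu Y}\phi\|_{L^\infty}+\|(\psi-e^{\nu Y}\phi)'\|_{L^2}\leq\varepsilon .
\]
\end{lem}

\begin{proof}
Put $R=e^Y$. By \eqref{tr}, $\phi_u=0$ in the protected parts of the column strips, and $\phi_v=0$ in those of the row strips. So $\phi$ is constant on each wall and on each corner.

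Fix $0<\varepsilon_2\ll\varepsilon_1\ll1$. Below, $C$ is independent of $\varepsilon_1$ and $\varepsilon_2$, while $C'$ may depend on $\varepsilon_1$ only. We take $\varepsilon_2$ so small that $C'\varepsilon_2\leq\varepsilon_1$. We construct the traces of $\psi$ cell by cell, and prove the following by induction. The exponent $\pm1$ is the increment of $\nu$ along the wall.
\begin{itemize}
\item[(a)] On an ordinary edge, $\|\psi-R^\nu\phi\|_{H^1}\leq C\varepsilon_1$.
\item[(b)] On a vertical wall, $d(\psi,R^{\pm1})\leq C\varepsilon_1$ and $|\psi_v|\leq C'$.
\item[(c)] On a horizontal wall, $d(\psi,R^{\pm1})\leq C'\varepsilon_2$, and $|\psi_u|$ is bounded in terms of $\varepsilon_2$.
\end{itemize}
By \eqref{mean}, these imply $|\psi-R^\nu\phi|\leq C\varepsilon_1$ at all vertices already reached.

\smallskip\noindent{\it Cells that are not corners.} We solve \eqref{null} with control $R^\nu f$. Opposite edges are of the same kind. If there is no wall, (a) follows from rotation invariance and Lemma \ref{goursat}. If there is a wall, the control vanishes, so the speed bounds are preserved.

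If there are two walls, apply Lemma \ref{cross} with the incoming wall as $a$ and the incoming ordinary edge as $b$. It gives (b) or (c) on the outgoing wall. It also gives (a) on the outgoing ordinary edge, because $\phi$ has the same trace on both ordinary edges.

If there are four walls, apply Lemma \ref{cross} with the bottom wall as $a$ and $\ell=C'$. It gives (c) on the top wall. The right wall $\tilde b$ is within $C'\varepsilon_2$ of $R^{\pm1}b$ in $H^1$. Replacing $b$ by $R^{\pm1}b$ conjugates $\mathcal M_b$ by a power of $R$, which does not change its $d$-distance to a power of $R$. So this distance increases by at most $C'\varepsilon_2$, and (b) holds.

\smallskip\noindent{\it Corners.} Here we choose the outgoing edges. If the top edge is a wall, we take the arc of Lemma \ref{arcs} from the upper left vertex, for $\pm Y$ and with accuracy $\varepsilon_2$. Otherwise we take a constant arc. On the right edge we proceed in the same way from the lower right vertex, with accuracy $\varepsilon_1$, and then append the short geodesic to the end of the top edge.

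This geodesic has length at most $C\varepsilon_1$, since both of its ends are that close to the value of $R^\nu\phi$ at the upper right vertex. Appending it changes $d$ by at most $C\varepsilon_1$. Hence (a)--(c) hold on the outgoing edges.

\smallskip
It remains to fill the corners. An incoming edge of a corner is either a wall or, if the corner is the first on its strip, a constant arc. So the boundary loops form a continuous, uniformly Lipschitz family. The parameter space is contractible and $\Sph^k$ is simply connected, so these loops bound a continuous family of discs. Lemma \ref{fill} defines $\psi$ in the corners, and we take $g=\psi_{uv}$ there. Choosing $\varepsilon_1$ small ends the proof.
\end{proof}

\subsection{The fixed point problem}
We choose, in this order, a bound $M_0$, a number $r$, a family of $r$ cycles, an accuracy $\varepsilon$, and $\delta$. The bound $M_0$ is specified in Step 3, and depends only on $C_0$, $C_1$ and $z_\pm$. Put $y_*=\phi^+(z_*)$.

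By \eqref{tr}, a solution with control of $L^1$ norm at most $M_0$, whose data on $\Lambda_-$ have the same length as $\phi^-$, maps $\tau$ to a curve of length at most some $\ell_0$. Fix an integer $r\geq2(\ell_0+\pi+1)+1$. By Lemma \ref{cycle}, we can choose $r$ cycles of regular points of $G'$, with no characteristic in common and none through $z_\pm$. Refine the grid by all of them. Let $\nu_j$ and $m_j$ be associated with the $j$-th cycle, and let $\mathcal P$ be the union of the protected zones.

We write $\|\cdot\|_{\rm n}$ for $L^2$ norms in the normalized coordinates of this grid. Since cells have only been subdivided,
\begin{equation}\label{norms}
\|f\|_{\rm n}\leq\|f\|_\delta,\qquad\|f\one_{\mathcal P}\|_{\rm n}\lesssim\delta^{1/2}\|f\|_\delta .
\end{equation}

\smallskip\noindent{\bf Step 1. An ideal family.}
In normalized coordinates, the set
\[
\mathcal K_0=\big\{\theta=(f,\zeta)\in L^2(D)\times T_{y_*}\Sph^k:\ \|f\|_{\rm n}\leq M_0,\ \|f\|_{L^1}\leq M_0,\ |\zeta|\leq\tfrac12\big\}
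\]
is convex, compact and independent of $\delta$. In these coordinates, $\phi^-|_{\Lambda_-}$ converges in $H^1$ as $\delta\to0$. The limit has the same length and is constant on the thin edges. Let $\phi^0$ be the solution with these limit data and with control $f\one_{D\setminus\mathcal P}$.

Follow $\phi^0|_\tau$ backwards from $z_*$, and then a fixed minimizing geodesic to $y_*$. This gives a continuous family of curves $c:[0,1]\to\Sph^k$ of length at most $\ell_0+\pi$. Choose one mollifier such that the mollified curves $\bar c$ are all within $1/4$ of $c$. Divide $[0,1]$ into $r-1$ intervals on which $1+|\bar c'|$ has the same integral. The values of $c$ at the division points depend continuously on $\theta$, and consecutive ones are at distance at most $1$ in $\R^{k+1}$.

Add to these points the final point $y_\zeta=\sqrt{1-|\zeta|^2}\,y_*+\zeta$. Taking the plane rotations between consecutive points, we find $Y_1,\dots,Y_r\in\mathfrak{so}(k+1)$, continuous in $\theta$, with
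\[
e^{m_rY_r}\cdots e^{m_1Y_1}\phi^0(z_*)=y_\zeta .
\]

Apply Lemma \ref{rot} to the cycles one after another, with $Y_j$ for the $j$-th. This is allowed because the corners of one cycle lie outside the protected zones of the others. We obtain a family $\phi^r$ with control $\mathbf Rf\one_{D\setminus\mathcal P}+g$, where $\mathbf R=e^{\nu_rY_r}\cdots e^{\nu_1Y_1}$, and $g$ is bounded and supported in the corners. Exit edges and edges of $\Lambda_+$ are ordinary for all cycles, and $\phi^0$ is constant on each exit edge. Hence
\begin{equation}\label{ideal}
|\phi^r(z_*)-y_\zeta|\leq r\varepsilon,\qquad\|(\phi^r)'\|_{\rm n}\leq r\varepsilon\ \text{ on each exit edge}.
\end{equation}

\smallskip\noindent{\bf Step 2. The true solution.}
For a column $u$ in a strip of one of the cycles, let $E_u$ be the part of $G'_u$ that lies after the exit edge and in no thin row strip. Call the column \emph{marked} if $|E_u|\geq c_1$. Define marked rows in the same way. The points of the cycles are regular, so we can fix $c_1>0$, depending only on the cycles, such that the proportion of marked characteristics in each strip tends to $1$.

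Let $\mathcal E$ be the set of marked characteristics; its measure is $O(\delta)$. Let $G^*$ be the set of points of $G$ whose column and row are both marked. It fills a proportion $1-o(1)$ of each corner. Put
\[
\mathcal K=\{(f,\zeta)\in\mathcal K_0:\ f=0\text{ outside }G,\ \|f\one_{\mathcal P}\|_{\rm n}\leq\delta^{1/4}\}.
\]
For $\theta\in\mathcal K$, let $\phi$ be the solution with data $\phi^-$ on $\Lambda_-$ and with control $\mathbf Rf+\one_{G^*}g$. This control vanishes outside $G$. By Lemma \ref{goursat}, $\|\phi-\phi^r\|_X=o(1)$ in normalized coordinates. So \eqref{ideal} holds for $\phi$ with $2r\varepsilon$ in place of $r\varepsilon$, once $\delta$ is small. Let $A,B$ be the transports of $\phi$.

\smallskip\noindent{\bf Step 3. The map $\Theta$.}
We return to the original coordinates. On a marked column, put
\[
f_0=A\,\alpha_0(u)\frac{\one_{E_u}}{|E_u|},\qquad\alpha_0=(A^T\phi^+_u)|_{\Lambda_+}-(A^T\phi_u)|_{\text{exit edge}} .
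\]
Do the same on marked rows, and set $f_0=0$ elsewhere. Then $f_0=0$ on $\mathcal P$. On the thin edges of $\Lambda_+$, the derivative of $\phi^+$ has normalized norm $o(1)$. As in Step 1 of Lemma \ref{lin}, it follows that
\[
\|f_0\|_{\rm n}+\|f_0\|_{L^1}+\|\mathcal Lf_0\|_{L^\infty(\mathcal E^c)}\leq C_2\big(r\varepsilon+o(1)\big),
\]
where $C_2$ depends on the cycles but not on $\varepsilon$. Fix $\varepsilon$ so small that the right side is at most $1$ for small $\delta$, and that $2r\varepsilon\leq1/4$.

Apply Lemma \ref{lin} to $(\alpha_\rho-\mathcal Lf_0)\one_{\mathcal E^c}$ and call the result $(f',\beta)$. Define
\[
\Theta(\theta,\rho)=\big(\mathbf R^{-1}(f_0+f'),\ \zeta-\Pi_{y_*}\phi(z_*)\big).
\]
The quantities $\|f'\|_\delta$ and $\delta\|\beta\|_{L^\infty}$ are at most $C_0(C_1+C)$, with $C$ absolute. Also $\|f'\|_{L^1}\lesssim\|f'\|_\delta$, with a constant that depends only on the unrefined grid. Thus $\|f_0+f'\|_{\rm n}$ and $\|f_0+f'\|_{L^1}$ have a common bound that is independent of the cycles. This bound is $M_0$.

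By \eqref{norms}, the first component of $\Theta$ has norm $O(\delta^{1/2})$ on $\mathcal P$. By Step 2, the second component has norm at most $1/4$. So $\Theta$ maps $\mathcal K\times\mathcal B_1$ into $\mathcal K$ for small $\delta$. It is continuous by Lemmas \ref{goursat}, \ref{lin} and \ref{rot}.

\smallskip\noindent{\bf Step 4. The fixed points.}
On $Z$, the control of $\phi$ is $f_0+f'+\one_{G^*}g$. On an unmarked characteristic the last term vanishes, and $\mathcal L(f_0+f')=\alpha_\rho+\beta$. On a marked characteristic, the control after the exit edge is $f_0$. In both cases \eqref{proj} gives \eqref{trace}.

Moreover, $\Pi_{y_*}\phi(z_*)=0$ and $|\phi(z_*)-y_\zeta|\leq1/4$, so $\phi(z_*)=y_*$. This proves (S1) and (S2).

For (S3), fix discs in $\Sph^k$ bounded by $\phi^-|_{\Lambda_-}$ and by $\phi^+|_{\Lambda_+}$. Attach the first to the annulus along $\Lambda_-$, and the second along $\Lambda_+\setminus L$. Then attach $\Sigma$, with the map $\phi^+$, to the second disc along its copy of $L$. The loop in (S3) is contractible in this complex. In normalized coordinates, $\phi$ is bounded in $X$ uniformly in $\theta$ and $\delta$. As in Section \ref{s4}, one fixed contraction gives a continuous family $H$ in a compact set independent of $\delta$. \qed

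\end{document}
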